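\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Spheres in knot traces via Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller, Miller, Nagel, Orson, Powell, and Ray gave three conditions on a knot for the generator of the second homotopy group of its $n$-trace to be represented by a locally flat sphere whose complement has abelian fundamental group. We show that these conditions are not sufficient when $n=12$: the Alexander polynomial must also be a norm in $\Z[\Z/n]$. We give a short proof of the corrected characterisation for every $n$. The sphere is built from a Seifert surface, and the only $4$-dimensional input to its construction is Freedman's theorem on knots with Alexander polynomial one.
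\end{abstract}

\maketitle

\section{Introduction}

\begin{question}
Attach a $2$-handle to $D^4$ along a knot $K$ with framing $n$, and call the result $X_n(K)$. When does a locally flat $2$-sphere generate $\pi_2(X_n(K))\cong\Z$?
\end{question}

The first obstructions were found by Robertello~\cite{Rob} and Tristram~\cite{Tri}. Existence results are available when one asks for the complement to have abelian fundamental group. They are due to Lee-Wilczy\'nski~\cite{LW} and Hambleton-Kreck~\cite{HK} for closed, simply connected $4$-manifolds, and to Feller, Miller, Nagel, Orson, Powell, and Ray~\cite{FMN} for the \emph{knot traces} $X_n(K)$. Following the latter, we call $K$ \emph{$\Z/n$-shake slice} if $\pi_2(X_n(K))$ is generated by a locally flat embedded sphere $S$ with $\pi_1(X_n(K)\sm S)$ abelian.

The purpose of this article is to give a simpler proof of the main theorem of~\cite{FMN}. That theorem asserts that $K$ is $\Z/n$-shake slice if and only if conditions (i)--(iii) below hold. As stated it is false (Corollary~\ref{cor:counter}), so we prove it in the following corrected form. Write $S^3_n(K)=\partial X_n(K)$, let $\sigma_K$ be the Tristram-Levine signature, and normalise the Alexander polynomial by $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$.

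\begin{theorem}\label{thm:main}
For every integer $n$, a knot $K$ is $\Z/n$-shake slice if and only if:
\begin{enumerate}[(i)]
\item $H_1(S^3_n(K);\Z[\Z/n])=0$, which for $n\neq0$ means that $\prod_{\xi^n=1}\Delta_K(\xi)=1$;
\item $\Arf(K)=0$;
\item $\sigma_K(\xi)=0$ for all $\xi\in S^1$ with $\xi^n=1$; and
\item $\Delta_K(t)=u(t)u(t^{-1})$ in $\Z[\Z/n]=\Z[t^{\pm1}]/(t^n-1)$, for some $u$.
\end{enumerate}
\end{theorem}

We prove that (iv) is necessary, so no knot for which the original statement holds is lost by adding it. For some $n$, including all $|n|\leq7$, it follows from the other conditions, and we recover the original statement (Corollary~\ref{cor:redundant}).

The source of the discrepancy is \cite[Lemma~4.5]{FMN}. There a Whitehead torsion, represented by $\Delta_K\in\Z[\Z/n]$, is said to be trivial because it has determinant $\pm1$ in the regular representation. This shows only that $\Delta_K$ is a unit. For the trefoil and $n=5$, for instance, it is the nontrivial unit $t-1+t^{-1}$, with inverse $t^2-1+t^{-2}$.

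\subsection{Proof outline}

The \emph{shaking} $L_k$ of $K$ is the link formed by $2k+1$ parallel copies of $K$, taken with framing $n$, of which $k$ have their orientation reversed. A connected planar surface in $D^4$ bounded by $L_k$ closes up to a sphere in $X_n(K)$. For the `if' direction we find such a surface in three steps.
\begin{enumerate}
\item By Freedman's theorem, a link bounds a planar surface if its Seifert form has a large enough subgroup with trivial Alexander polynomial. By adding tubes, we show that a $\Z[t^{\pm1}]$-submodule serves just as well (Proposition~\ref{prop:linear}).
\item Passing from $K$ to $L_k$ lets us change the Seifert matrix of $K$ by arbitrary multiples of $1-t^n$ (Proposition~\ref{prop:criterion}).
\item Under conditions (i)--(iv), the Seifert matrix gives a hermitian form that is stably hyperbolic modulo $1-t^n$. This tells us which change to make (Proposition~\ref{prop:algebra}).
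\end{enumerate}
The `only if' direction consists of Propositions~\ref{prop:homology}, \ref{prop:signature}, \ref{prop:norm}, and~\ref{prop:arf}.

Step (3) quotes the classical computation of $L_4^s(\Z[\Z/n])$, as does~\cite{FMN}, but here it is used only as a fact about matrices. The rest of the construction in~\cite{FMN} is not needed. There are no normal maps or framed bordism calculations, no topological surgery over $\Z/n$, no classification of simply connected $4$-manifolds, and no $\tau$ or Kirby-Siebenmann invariants, since the sphere lies in $X_n(K)$ from the start. Odd and even $n$ are treated together.

\subsection{Earlier Seifert surface arguments}

For $n=\pm1$ a Seifert surface proof is given in \cite[Section~8]{FMN}, based on work of Feller and Lewark~\cite{FL}, and the problem of finding one for $|n|\geq2$ is raised there. The closest work to ours is that of Shen~\cite[Section~3]{Shen}, who proved the case of Proposition~\ref{prop:criterion} in which $P$ is the identity and $Q$ has integer entries, and applied it to cables. As Shen shows, that case can only apply when $\Delta_K=1$ in $\Z[\Z/n]$. Step~(1) is what allows us to go further. Both of these papers also bound the number of intersections of the sphere with the cocore of the $2$-handle, which we do not attempt.

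\subsection*{Conventions}

We assume that $n>0$ in Sections~\ref{sec:obstructions}--\ref{sec:arf}, except in Proposition~\ref{prop:homology}. Put
\[
\Lambda=\Z[t^{\pm1}],\qquad z=1-t,\qquad \rho=1-t^n,\qquad R=\Lambda/(\rho)=\Z[\Z/n].
\]
A bar denotes the involution $t\mapsto t^{-1}$, and a star the conjugate transpose. Note that $z=-t\bar z$ and $z+\bar z=z\bar z$. For $n\neq 0$, an element of $R$ is determined by its values at the $n$th roots of unity.

Seifert surfaces are connected and oriented. The Seifert form of $F$ is $\theta(x,y)=\lk(x,y^+)$. We extend
\[
\omega(x,y)=\theta(x,y)-t\,\theta(y,x)
\]
to $H_1(F)\otimes\Lambda$, conjugate linearly in $x$ and linearly in $y$, so that $\omega(y,x)=-t\,\overline{\omega(x,y)}$. A free submodule is \emph{unimodular} if the matrix of $\omega$ on it is invertible over $\Lambda$.

If $V$ is a $2g\times2g$ Seifert matrix for $K$, then $\omega$ has matrix $\Omega=V-tV^T$, and $\det\Omega=t^g\Delta_K$. Over $R$ this matrix presents $H_1(S^3_n(K);R)$, so (i) says that $\Delta_K$ is a unit of $R$. The matrix $\bar z\Omega$ is hermitian, has signature $\sigma_K(\xi)$ at $\xi\in S^1$, and has determinant $(-z\bar z)^g\Delta_K$. Counting its negative eigenvalues gives the familiar rule
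\begin{equation}\label{eq:sign}
\text{if }\Delta_K(\xi)\neq0,\text{ then }\Delta_K(\xi)\text{ has sign }(-1)^{\sigma_K(\xi)/2}.
\end{equation}

\section{Corollaries to Theorem~\ref{thm:main}}

We first show that condition (iv) cannot be dropped. This uses only its necessity, that is, Proposition~\ref{prop:norm}.

\begin{corollary}\label{cor:counter}
There is a knot that satisfies \textup{(i)}, \textup{(ii)}, and \textup{(iii)} for $n=12$ and is not $\Z/12$-shake slice.
\end{corollary}

\begin{proof}
Every symmetric $\Delta\in\Lambda$ with $\Delta(1)=1$ is the Alexander polynomial of a knot of unknotting number one~\cite{Kon,Sak}. Take such a knot $K$ with
\[
\Delta_K=1+y(y^2-1)(y^2-4)(2-y),\qquad\text{where } y=t+t^{-1}.
\]
At the eight non-primitive $12$th roots of unity we have $y\in\{0,\pm1,\pm2\}$, and so $\Delta_K=1$. At the four primitive ones $y=\pm\sqrt3$, and $\Delta_K$ takes each of the values $7\mp4\sqrt3$ twice. The product of these twelve values is $1$, which gives (i). Since $\Delta_K(-1)=1$, we have (ii) by \cite[Theorem~10.7]{Lic}. All twelve values are positive, so the signatures in (iii) are divisible by $4$, by~\eqref{eq:sign}. A crossing change alters a signature by at most $2$, so they vanish.

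Suppose that (iv) holds with $u=\sum_{i=0}^{11}u_it^i$. By Parseval's identity,
\[
\sum_i|u_i|\leq\sum_i u_i^2=\frac1{12}\sum_{\xi^{12}=1}\Delta_K(\xi)=\frac{8+28}{12}=3.
\]
Hence $\Delta_K(\xi)=|u(\xi)|^2\leq9$ whenever $\xi^{12}=1$. But $7+4\sqrt3>9$.
\end{proof}

\begin{corollary}\label{cor:redundant}
Suppose that $|n|\in\{0,1,2,3,4,6\}$, or that $|n|$ is an odd prime $p$ for which $\Q(e^{2\pi i/p})$ has odd class number, as it does for $p\leq23$. Then $K$ is $\Z/n$-shake slice if and only if \textup{(i)}, \textup{(ii)}, and \textup{(iii)} hold.
\end{corollary}

\begin{proof}
We deduce (iv) from (i) and (iii). For $n=0$, condition (i) gives $\Delta_K=1$. Otherwise, by~\eqref{eq:sign}, $\Delta_K(\xi)$ is a positive unit of $\Z[\xi+\bar\xi]$ whenever $\xi^n=1$. For $|n|\in\{1,2,3,4,6\}$ this ring is $\Z$, so $\Delta_K=1$ in $R$.

Now let $\zeta=e^{2\pi i/p}$. The narrow class number of $\Q(\zeta+\bar\zeta)$ divides the class number of $\Q(\zeta)$, so it is odd, and therefore totally positive units are squares. Thus $\Delta_K(\zeta)=f(\zeta)^2$ for a symmetric $f\in\Lambda$. Reducing modulo $1-\zeta$ gives $f(1)\equiv\pm1\pmod p$. Add a multiple of $1+t+\dots+t^{p-1}$ to $f$ to obtain $u$ with $u(1)=\pm1$. Then $u\bar u$ and $\Delta_K$ agree at every $p$th root of unity.
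\end{proof}

Condition (iv) also holds for the two main families of examples in \cite[Section~2]{FMN}. An $(n,1)$-cable has $\Delta_K=1$ in $R$, and a knot with the Seifert form of $J\#-J$ has $\Delta_K=\Delta_J\overline{\Delta_J}$.

\section{Obstructions from the sphere exterior}\label{sec:obstructions}

Throughout this section $K$ is $\Z/n$-shake slice via a sphere $S$. Let $\nu S$ be a normal disc bundle \cite[Section~9.3]{FQ}, and let $W$ be the closure of its complement. Then $W$ is a cobordism from $M_0=\partial\nu S=S^3_n(O)$, where $O$ is the unknot, to $M=S^3_n(K)$.

The inclusion $\nu S\subset X_n(K)$ is a homology equivalence. So $H_*(W,M_0)=0$ by excision, and $H_*(W,M)=0$ by duality. It follows that $\pi_1(W)=H_1(W)=\Z/n$, generated by a meridian $t$ of $S$. The cocore of the $2$-handle meets $S$ algebraically once, so a meridian of $K$ also represents $t$.

\begin{proposition}\label{prop:homology}
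For every $n\geq0$ we have $H_*(W,M_0;R)=0=H_*(W,M;R)$. In particular \textup{(i)} holds.
\end{proposition}

\begin{proof}
Both ends of $W$ are connected and surject onto $\pi_1(W)$. Hence, with coefficients in any $R$-module, both pairs have trivial homology and cohomology in degrees $0$ and $1$. By duality the same holds in degrees $3$ and $4$. With coefficients in a residue field of $R$, the homology vanishes in degree $2$ as well, since both pairs have Euler characteristic zero. A finite free chain complex that is acyclic over every residue field is acyclic, which proves the first claim. Thus $H_1(M;R)\cong H_1(W;R)$, and this is the first homology of the universal cover $\widetilde W$, which is zero.
\end{proof}

The next argument is essentially the one in \cite[Section~3]{FMN}.

\begin{proposition}\label{prop:signature}
Condition \textup{(iii)} holds.
\end{proposition}

\begin{proof}
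Let $\xi=e^{2\pi ij/n}$ with $0<j<n$. The Casson-Gordon signature $\sigma_j$ is an invariant of closed $3$-manifolds over $\Z/n$. Its values on the two ends of $W$ differ by the signature of $W$ minus that of the $\xi$-eigenspace of $H_2(\widetilde W;\C)$; see~\cite{CG}, and \cite[Chapter~14B]{WallBook} for the topological category. Here $H_2(W)=H_2(M_0)=0$, and $H_2(\widetilde W)=H_2(S^3)=0$ by Proposition~\ref{prop:homology}. So $\sigma_j(M)=\sigma_j(M_0)$. By \cite[Lemma~3.1]{CG}, every knot $J$ satisfies
\[
\sigma_j(S^3_n(J))=1-\sigma_J(\xi)-\frac{2j(n-j)}{n}.
\]
Hence $\sigma_K(\xi)=\sigma_O(\xi)=0$.
\end{proof}

The new obstruction comes from the torsion argument that Fox and Milnor used for slice knots~\cite{FM}.

\begin{proposition}\label{prop:norm}
Condition \textup{(iv)} holds.
\end{proposition}

\begin{proof}
A compact topological manifold has a preferred simple homotopy type, for which Poincar\'e duality is a simple equivalence \cite[Essay~III, Theorem~5.13]{KS}. So Reidemeister torsion and its duality theorem~\cite{Mil} apply to $W$. By Proposition~\ref{prop:homology}, the based complex $C_*(W,M_0;R)$ is acyclic. The determinant of its torsion is a unit $u\in R$, defined up to $\pm t^i$.

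Let $\xi\neq1$ be an $n$th root of unity. Write $\tau_\xi$ for the absolute value of the torsion with coefficients twisted by $t\mapsto\xi$. Then $\tau_\xi(W,M_0)=|u(\xi)|$. Since $W$ has even dimension, duality gives $\tau_\xi(W,M)=|u(\xi)|^{-1}$. By multiplicativity,
\[
\tau_\xi(M)\,|u(\xi)|^{-1}=\tau_\xi(W)=\tau_\xi(M_0)\,|u(\xi)|.
\]
The exterior of $K$ has $\tau_\xi=|\Delta_K(\xi)|/|\xi-1|$ by~\cite{Mil}, and its boundary torus has $\tau_\xi=1$. The core of the surgery solid torus represents $t^{\pm1}$, so that solid torus has $\tau_\xi=1/|\xi-1|$. Therefore $\tau_\xi(M)=|\Delta_K(\xi)|/|\xi-1|^2$, and likewise $\tau_\xi(M_0)=1/|\xi-1|^2$.

It follows that $|\Delta_K(\xi)|=|u(\xi)|^2$. Moreover $\Delta_K(\xi)>0$, by Proposition~\ref{prop:signature} and~\eqref{eq:sign}. Finally $\Delta_K(1)=1=u(1)^2$. So $\Delta_K$ and $u\bar u$ agree at all $n$th roots of unity.
\end{proof}

\section{Spheres from Seifert surfaces}\label{sec:seifert}

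\subsection{Unimodular submodules}

Freedman proved that a knot with Alexander polynomial one bounds a locally flat disc in $D^4$ whose complement has fundamental group $\Z$ \cite[Theorem~11.7B]{FQ}. We use this in the following form.

\begin{theorem}[{\cite[Theorem~1]{FL}}]\label{thm:freedman}
Let $F$ be a Seifert surface of genus $G$ for a link $L$. Suppose that $H_1(F)$ has a subgroup $U$ of rank $2G$ such that $U\otimes\Lambda$ is unimodular. Then $L$ bounds a connected, oriented, locally flat planar surface $\Pi\subset D^4$ with $\pi_1(D^4\sm\Pi)\cong\Z$.
\end{theorem}

Indeed, $U$ is carried by a subsurface whose boundary is a knot with Alexander polynomial one, and one trades this subsurface for Freedman's disc. We now show that the submodule need not be defined over $\Z$. The proof is a geometric version of Higman's linearisation trick~\cite{Hig}.

\begin{proposition}\label{prop:linear}
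Let $F$ be a Seifert surface of genus $G$ for a link $L$. Suppose that there is a surjective $\Lambda$-linear map $\Phi\colon H_1(F)\otimes\Lambda\to\Lambda^m$ whose kernel is unimodular of rank $2G$. Then the conclusion of Theorem~\ref{thm:freedman} holds.
\end{proposition}

\begin{proof}
Given a homomorphism $\ell\colon H_1(F)\to\Z$ and a vector $e\in\Lambda^m$, we construct a new pair $(F',\Phi')$ satisfying the hypothesis.

By Alexander duality there is a loop in $S^3\sm F$ that has linking number $\ell(v)$ with each $v\in H_1(F)$. Turn it into an arc with both ends on the positive side of a small disc in $F$, and add a tube along this arc to obtain $F'$, of genus $G+1$. Then $H_1(F')=H_1(F)\oplus\Z x\oplus\Z y$, where $x$ runs along the tube and $y$ encircles it. Orient $y$ so that $\theta(x,y)=1$, and add a multiple of $y$ to $x$ so that $\theta(x,x)=0$. For $v\in H_1(F)$ we have
\[
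\theta(x,v)=\theta(v,x)=\ell(v),\qquad \theta(y,v)=\theta(v,y)=\theta(y,x)=\theta(y,y)=0.
\]
In particular $\omega(x,v)=z\ell(v)$ and $\omega(x,y)=1$. So the $\Lambda$-linear map $v\mapsto v^\sharp=v-z\ell(v)y$ preserves $\omega$, and its image is a complement to $\Lambda x\oplus\Lambda y$ that is orthogonal to $x$. Define
\[
\Phi'(v^\sharp)=\Phi(v),\qquad\Phi'(x)=0,\qquad\Phi'(y)=e.
\]
Choose $\gamma$ with $\Phi(\gamma)=e$. Then $\ker\Phi'=(\ker\Phi)^\sharp\oplus\Lambda x\oplus\Lambda(y-\gamma^\sharp)$. On this submodule $\omega$ has matrix
\[
\begin{pmatrix}\Gamma&0&*\\0&0&1\\ *&-t&*\end{pmatrix},
\]
where $\Gamma$ is its matrix on $\ker\Phi$. The determinant is $t\det\Gamma$. Thus $\ker\Phi'$ is unimodular of rank $2G+2$, as required.

Now multiply $\Phi$ by a power of $t$, so that its matrix with respect to a basis of $H_1(F)$ has entries in $\Z[t]=\Z[z]$. Suppose that the $(i,j)$ entry has a nonzero term $cz^d$ with $d\geq1$. Apply the construction, taking $\ell$ to be the $j$th coordinate and $e$ to be $-cz^{d-1}$ times the $i$th basis vector. Since $\Phi'(v)=\Phi(v)+z\ell(v)e$, this deletes the term $cz^d$ and appends the columns $0$ and $e$. The sum of the degrees of all the nonzero terms in the matrix drops by one. After finitely many steps $\Phi$ is an integer matrix. Its kernel is then $U\otimes\Lambda$ for a subgroup $U$, and Theorem~\ref{thm:freedman} applies.
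\end{proof}

\subsection{The Seifert form of a shaking}

Let $F$ be a Seifert surface for $K$, with Seifert matrix $V$ in a basis $v_1,\dots,v_{2g}$. The following computation goes back to Tristram~\cite{Tri}; see also \cite[Lemma~8.9]{FMN}. We include a proof.

\begin{lemma}\label{lem:shaking}
The shaking $L_k$ has a Seifert surface $F_k$ of genus $g+k(n-1)$ such that $H_1(F_k)$ has a basis consisting of $v_1,\dots,v_{2g}$ and classes $\alpha^j_i,\beta^j_i$, for $i\in\Z/n$ and $1\leq j\leq k$. The Seifert form is $V$ on the $v_l$, and its only other nonzero values on this basis are
\[
\theta(\alpha^j_i,\beta^j_i)=\theta(\beta^j_{i+1},\alpha^j_i)=1.
\]
\end{lemma}

\begin{proof}
On a tubular neighbourhood $\nu K$, take a coordinate $s\in\R/n\Z$ along $K$, and polar coordinates $r\in[0,2k+1]$ and $\phi\in\R/\Z$ in the normal discs. Arrange that $F\cap\nu K=\{\phi=0\}$, that $\phi$ increases towards the positive side of $F$, and that the curves $\{\phi=s\}$ of constant radius are $n$-framed longitudes. For $1\leq j\leq k$, consider the annulus and torus
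\[
\mathcal A_j=\{\phi=s,\ 2j-1\leq r\leq 2j\},\qquad \mathcal T_j=\{r=2j-\tfrac12\}.
\]
Orient $\mathcal A_j$ so that $\mathcal A_j\cap\mathcal T_j$ and $F\cap\mathcal T_j$ run in opposite directions along $K$. The boundaries of $F$ and the $\mathcal A_j$ together form $L_k$.

Each $\mathcal A_j$ meets $F$ in $n$ radial arcs, one at each $s=i\in\Z/n$. Resolve these by oriented cut and paste to obtain $F_k$. Abstractly, $F_k$ results from $F$ by making $nk$ holes and attaching $nk$ bands, namely the pieces $i\leq s\leq i+1$ of the $\mathcal A_j$. So $\chi(F_k)=1-2g-2nk$, which gives the genus. Let $\beta^j_i$ be a small circle in $F$ around the hole made by $\mathcal A_j$ at $s=i$. Let $\alpha^j_i$ be the component of $F_k\cap\mathcal T_j$ that follows a band from $s=i$ to $s=i+1$ and returns along $F$. Together with the $v_l$, represented by curves outside $\nu K$, these form a basis.

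The curves $\alpha^j_i$ and their push-offs are disjoint meridians of concentric tori, so they do not link one another. Every $\alpha^j_i$ and $\beta^j_i$ is null-homologous in $\nu K$, so does not link the $v_l$. The push-offs $(\beta^j_i)^\pm$ bound small discs in $\{\phi=\pm\varepsilon\}$. Among the basis curves, the first disc meets only $\alpha^j_i$ and the second meets only $\alpha^j_{i-1}$. In both cases there is one intersection, in the direction of increasing $\phi$. With $\beta^j_i$ suitably oriented, this gives the stated values.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\Omega=V-tV^T$. Suppose that there are $2g\times2g$ matrices $P$ and $Q$ over $\Lambda$ such that
\begin{equation}\label{eq:criterion}
P^*\Omega P+\rho Q-t\bar\rho Q^*
\end{equation}
is invertible over $\Lambda$. Then $K$ is $\Z/n$-shake slice.
\end{proposition}

\begin{proof}
Take $k=2g$ in Lemma~\ref{lem:shaking}. Then $\omega(\alpha^j_i,\beta^j_{i'})=\delta_{i,i'}-t\delta_{i+1,i'}$. For $1\leq i,i'\leq n-1$ these values form a unitriangular matrix. So the $\alpha^j_i$ and $\beta^j_i$ with $i\neq0$ span a unimodular submodule $U_0$, of rank $2k(n-1)$. Replace the basis elements $\alpha^j_0$ and $\beta^j_0$ by
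\[
a_j=\sum_{i=0}^{n-1}t^{-i}\alpha^j_i\qquad\text{and}\qquad b_j=\sum_{i=1}^{n}t^{n-i}\beta^j_i .
\]
For $1\leq i\leq n-1$ we have
\[
\omega(a_j,\beta^j_i)=t^i-t\cdot t^{i-1}=0,\qquad \omega(\alpha^j_i,b_j)=t^{n-i}-t\cdot t^{n-i-1}=0.
\]
So $a_j$ and $b_j$ are orthogonal to $U_0$, and $\omega(a_j,b_j)=\omega(a_j,\beta^j_0)=1-t^n=\rho$.

Next replace each $a_j$ by
\[
w_j=a_j+\sum_lP_{lj}v_l+\sum_lQ_{lj}b_l .
\]
The $w_j$ are orthogonal to $U_0$, and the matrix $(\omega(w_i,w_j))$ is exactly~\eqref{eq:criterion}. Thus $U_0$ and the $w_j$ span a unimodular submodule of rank $2g+2k(n-1)$, which is twice the genus of $F_k$. The quotient by this submodule is free on the $v_l$ and $b_l$. By Proposition~\ref{prop:linear}, $L_k$ bounds a connected planar surface $\Pi\subset D^4$ with $\pi_1(D^4\sm\Pi)\cong\Z$.

Attach $2k+1$ parallel copies of the core of the $2$-handle to $\Pi$. The result is a locally flat sphere $S$ that meets the cocore algebraically once, and so generates $H_2(X_n(K))=\pi_2(X_n(K))$. Its complement is obtained from $D^4\sm\Pi$ by attaching $D^2\times D_0$ along $S^1\times D_0$, where $D_0$ is a disc with $2k+1$ punctures. Since $\pi_1(S^1\times D_0)$ surjects onto $\pi_1(D^2\times D_0)$, the Seifert-van Kampen theorem shows that $\pi_1(X_n(K)\sm S)$ is a quotient of $\Z$.
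\end{proof}

\section{The Seifert matrix modulo \texorpdfstring{$1-t^n$}{1-t\^{}n}}\label{sec:algebra}

A hermitian matrix is \emph{even} if it has the form $A_0+A_0^*$. Write $H_g$ for the $2g\times2g$ hyperbolic matrix $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$.

\begin{theorem}[Wall, Bak]\label{thm:wall}
Let $A$ be an even hermitian $2g\times2g$ matrix over $R$ with $\det A=\pm1$. Suppose that $A(\xi)$ has signature zero for every $n$th root of unity $\xi$. Then $A\oplus H_r$ is congruent over $R$ to $H_{g+r}$ for some $r\geq0$.
\end{theorem}

This is the injectivity of the multisignature on $L^s_4(\Z[\Z/n])$; see \cite{Wall,Bak,HT}, or \cite[Theorem~2.1]{MW} for an explicit statement covering all $n$. The matrix $A$ defines an element of this group because the determinant is injective on $K_1(\Z[\Z/n])$ \cite[Theorem~5.6]{Oli}.

\begin{proposition}\label{prop:algebra}
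If $K$ satisfies \textup{(i)--(iv)}, then it has a Seifert matrix $V$ for which there are matrices $P$ and $Q$ over $\Lambda$ making~\eqref{eq:criterion} invertible.
\end{proposition}

\begin{proof}
Since $\Arf(K)=0$, a Seifert surface for $K$ has a symplectic basis whose first $g$ members have even self-linking. In this basis
\[
V=\begin{pmatrix}B&I+C\\C^T&D\end{pmatrix},\qquad B=B_0+B_0^T,\quad D=D^T,
\]
for integer matrices $B_0$, $C$, and $D$. Direct multiplication gives
\begin{equation}\label{eq:ko}
\bar z\Omega=Z^*AZ,\qquad\text{where}\quad
Z=\begin{pmatrix}zI&0\\0&I\end{pmatrix},\quad
A=\begin{pmatrix}B&I+zC\\I+\bar zC^T&z\bar zD\end{pmatrix}.
\end{equation}
Up to conventions, $A$ is the matrix of Ko~\cite{Ko}; see also~\cite{BF}. It is even, since $z\bar z=z+\bar z$. By~\eqref{eq:ko}, $\det A=(-1)^g\Delta_K$, and $A(\xi)$ has signature $\sigma_K(\xi)$ for $\xi\neq1$. Also $A(1)$ has signature zero, because
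\[
N_1^TA(1)N_1=H_g\qquad\text{for}\quad N_1=\begin{pmatrix}I&0\\-B_0&I\end{pmatrix}.
\]

By (i) and (iv), $\Delta_K=u\bar u$ for a unit $u\in R$. Scaling one basis vector by $u^{-1}$ turns $A$ into a matrix over $R$ of determinant $\pm1$. By (iii), Theorem~\ref{thm:wall} applies to it. Adding $r$ trivial handles to the Seifert surface pads $B$, $C$, and $D$ with zeros, and so replaces $A$ by $A\oplus H_r$, up to reordering the basis. We may therefore assume that there is a matrix $N$ over $\Lambda$, not necessarily invertible, with
\[
N^*AN\equiv H_g\pmod\rho .
\]
Setting $t=1$, we see that $N(1)^{-1}N_1$ is an integral isometry of $H_g$. Multiply $N$ on the right by this isometry, so that $N(1)=N_1$. The upper right block of $N$ is now divisible by $z$. Hence $P=Z^{-1}NZ$ has entries in $\Lambda$.

The matrix $H_g-N^*AN$ is even and divisible by $\rho$. We claim that it equals $\rho Y+\bar\rho Y^*$ for an upper triangular matrix $Y$ over $\Lambda$. Only the diagonal entries need comment. Such an entry is $f+\bar f$, where $\bar f=-f$ in $R$. Comparing coefficients in $R$ shows that $f=h-\bar h+\rho y$ for some $h,y\in\Lambda$. Then $f+\bar f=\rho y+\bar\rho\bar y$, as claimed.

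Now replace the last $g$ rows of $Y$ by zero. This affects only the lower right block of $\rho Y+\bar\rho Y^*$, so
\[
E:=N^*AN+\rho Y+\bar\rho Y^*=\begin{pmatrix}0&I\\I&*\end{pmatrix}
\]
has determinant $(-1)^g$. Moreover $Z^*Y=\bar zY$. Put $Q=YZ$. Using~\eqref{eq:ko}, $ZP=NZ$, and $z=-t\bar z$, we obtain
\[
\bar z\,(P^*\Omega P+\rho Q-t\bar\rho Q^*)=Z^*EZ.
\]
So the determinant of~\eqref{eq:criterion} is $(-z\bar z)^g/\bar z^{2g}=t^g$, which is a unit.
\end{proof}

\section{The Arf invariant}\label{sec:arf}

It remains to establish Robertello's obstruction~\cite{Rob} for locally flat spheres. With Lemma~\ref{lem:shaking} in hand, the usual argument for slice knots does this.

\begin{proposition}\label{prop:arf}
If a locally flat sphere generates $\pi_2(X_n(K))$, then $\Arf(K)=0$.
\end{proposition}

\begin{proof}
Make the sphere transverse to the cocore of the $2$-handle \cite[Section~9.5]{FQ}, and remove a neighbourhood of the cocore. This leaves a connected planar surface $\Pi\subset D^4$ bounded by some shaking $L_k$. By transversality again, the closed surface $\Sigma=F_k\cup\Pi$ bounds a compact, oriented, bicollared $3$-manifold $\mathcal N\subset D^4$; see \cite[Chapter~8]{Lic} and \cite[Lemma~5.7]{OF}.

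Use $\Z/2$ coefficients, and let $q(x)=\theta(x,x)\bmod2$ on $H_1(F_k)$. Let $\mathcal R$ be the radical of the intersection form of $F_k$. By Lemma~\ref{lem:shaking} it is spanned by the $2k$ classes $\sum_i\alpha^j_i$ and $\sum_i\beta^j_i$, on which $q$ vanishes. So $q$ descends to $H_1(F_k)/\mathcal R$. This quotient is the orthogonal sum of $H_1(F)$ and the span of the $\alpha^j_i,\beta^j_i$ with $i\neq0$. In the second summand, the $\alpha^j_i$ span a lagrangian on which $q$ vanishes. So the Arf invariant of $q$ on the quotient is $\Arf(K)$.

Since $\Pi$ is connected, $H_1(F_k)$ injects into $H_1(\Sigma)$. Since $\Pi$ is planar, the image has codimension $2k$, and so equals $\mathcal R^\perp$. The kernel $\mathcal L$ of $H_1(\Sigma)\to H_1(\mathcal N)$ is a lagrangian. Therefore $\mathcal L\cap\mathcal R^\perp$ maps onto a lagrangian of $\mathcal R^\perp/\mathcal R$. If $x\in\mathcal L\cap\mathcal R^\perp$, then $x$ and $x^+$ bound disjoint mod $2$ chains, one in $\mathcal N$ and one in a push-off of $\mathcal N$. So $q(x)=0$. Thus $q$ vanishes on a lagrangian, and its Arf invariant is zero.
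\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $K$ by its mirror image and $n$ by $-n$ reverses the orientation of the trace and preserves (i)--(iv). So we may assume that $n\geq0$.

For $n=0$, condition (i) says that $\Delta_K=1$, which implies the other three conditions. It is necessary by Proposition~\ref{prop:homology}. It is sufficient because Freedman's disc and the core of the $2$-handle form a generating sphere whose complement has cyclic fundamental group.

Let $n>0$. If $K$ is $\Z/n$-shake slice, then (i), (ii), (iii), and (iv) hold by Propositions~\ref{prop:homology}, \ref{prop:arf}, \ref{prop:signature}, and~\ref{prop:norm} respectively. Conversely, if these conditions hold, then Proposition~\ref{prop:algebra} provides the matrices $P$ and $Q$, and Proposition~\ref{prop:criterion} provides the sphere.
\end{proof}

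\begin{thebibliography}{FMN+21}

\bibitem[Bak78]{Bak} A.~Bak, \emph{The computation of even dimension surgery groups of odd torsion groups}, Comm. Algebra \textbf{6} (1978), 1393--1458.

\bibitem[BF15]{BF} M.~Borodzik and S.~Friedl, \emph{The unknotting number and classical invariants, I}, Algebr. Geom. Topol. \textbf{15} (2015), 85--135.

\bibitem[CG78]{CG} A.~J. Casson and C.~McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part~2, Amer. Math. Soc., 1978, 39--53.

\bibitem[FL18]{FL} P.~Feller and L.~Lewark, \emph{On classical upper bounds for slice genera}, Selecta Math. \textbf{24} (2018), 4885--4916.

\bibitem[FM66]{FM} R.~H. Fox and J.~W. Milnor, \emph{Singularities of $2$-spheres in $4$-space and cobordism of knots}, Osaka J. Math. \textbf{3} (1966), 257--267.

\bibitem[FMN+21]{FMN} P.~Feller, A.~N. Miller, M.~Nagel, P.~Orson, M.~Powell, and A.~Ray, \emph{Embedding spheres in knot traces}, Compos. Math. \textbf{157} (2021), 2242--2279. Statements are cited from arXiv:2004.04204.

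\bibitem[FQ90]{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[Hig40]{Hig} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. \textbf{46} (1940), 231--248.

\bibitem[HK93]{HK} I.~Hambleton and M.~Kreck, \emph{Cancellation of hyperbolic forms and topological four-manifolds}, J. Reine Angew. Math. \textbf{443} (1993), 21--47.

\bibitem[HT00]{HT} I.~Hambleton and L.~R. Taylor, \emph{A guide to the calculation of the surgery obstruction groups for finite groups}, Surveys on surgery theory, Vol.~1, Ann. of Math. Stud. \textbf{145}, 2000, 225--274.

\bibitem[Ko89]{Ko} K.~H. Ko, \emph{A Seifert-matrix interpretation of Cappell and Shaneson's approach to link cobordisms}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 531--545.

\bibitem[Kon79]{Kon} H.~Kondo, \emph{Knots of unknotting number $1$ and their Alexander polynomials}, Osaka J. Math. \textbf{16} (1979), 551--559.

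\bibitem[KS77]{KS} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud. \textbf{88}, 1977.

\bibitem[Lic97]{Lic} W.~B.~R. Lickorish, \emph{An introduction to knot theory}, Grad. Texts in Math. \textbf{175}, Springer, 1997.

\bibitem[LW90]{LW} R.~Lee and D.~M. Wilczy\'nski, \emph{Locally flat $2$-spheres in simply connected $4$-manifolds}, Comment. Math. Helv. \textbf{65} (1990), 388--412.

\bibitem[Mil62]{Mil} J.~W. Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. \textbf{76} (1962), 137--147.

\bibitem[MW11]{MW} T.~Macko and C.~Wegner, \emph{On the classification of fake lens spaces}, Forum Math. \textbf{23} (2011); arXiv:0810.1196.

\bibitem[OF24]{OF} S.~Yu. Orevkov and V.~Florens, \emph{Seifert forms and slice Euler characteristic of links}, arXiv:2405.14076.

\bibitem[Oli88]{Oli} R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. \textbf{132}, 1988.

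\bibitem[Rob65]{Rob} R.~A. Robertello, \emph{An invariant of knot cobordism}, Comm. Pure Appl. Math. \textbf{18} (1965), 543--555.

\bibitem[Sak77]{Sak} T.~Sakai, \emph{A remark on the Alexander polynomials of knots}, Math. Sem. Notes Kobe Univ. \textbf{5} (1977), 451--456.

\bibitem[She26]{Shen} W.~Shen, \emph{Topological shaking numbers and cabling}, arXiv:2610.06429.

\bibitem[Tri69]{Tri} A.~G. Tristram, \emph{Some cobordism invariants for links}, Proc. Cambridge Philos. Soc. \textbf{66} (1969), 251--264.

\bibitem[Wal76]{Wall} C.~T.~C. Wall, \emph{Classification of Hermitian forms. VI. Group rings}, Ann. of Math. \textbf{103} (1976), 1--80.

\bibitem[Wal99]{WallBook} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
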